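\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
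\newtheorem{Qu}[Thm]{Question}
\newtheorem{Remk}[Thm]{Remark}
\newtheorem{Obs}[Thm]{Observation}

\begin{document}

\title[Rees algebras and inner projection]{Rees algebras, inner projection from linear spaces, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a scheme with property $\NN_{2,p}$. Han and Kwak proved that its projection from a smooth point satisfies $\NN_{2,p-1}$, and they expected $\NN_{2,p-t-1}$ for the projection $X_\Lambda$ from any $t$-plane $\Lambda$ spanned by $Z=X\cap\Lambda$. We compute the nonlinear syzygies in the first $p-t-1$ steps of the resolution of $X_\Lambda$, provided that $Z$ is regularly embedded in $X$ outside a finite set and is reduced or of dimension at most one. If $\dim Z\le 1$, they are exactly the nonlinear syzygies of the local Rees algebras of $Z$ in $X$.

Hence the projection from an arbitrary point of $X$ satisfies $\NN_{2,p-1}$ if and only if the tangent cone does, and the projection from a line in the smooth locus satisfies $\NN_{2,p-2}$. For a plane in a smooth variety the expectation is false. The correct statement for a reduced, regularly embedded $Z$ of dimension $m\geq1$ is $\NN_{m+1,p-t-1}$. Examples show that the degree $m+1$ and the range of steps are sharp, and that neither condition on $Z$ can be dropped.

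\bigskip
\noindent{\it Keywords:} linear syzygies, inner projection, Rees algebra, tangent cone, minimal model, Castelnuovo--Mumford regularity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\PP^N$ be a closed subscheme over an algebraically closed field $k$ of characteristic zero. It has property $\NN_{2,p}$ if its ideal is generated by quadrics and has a linear resolution for $p$ steps. Eisenbud, Green, Hulek and Popescu \cite{EGHP} studied this property under linear sections. For projections the basic result is the theorem of Han and Kwak on `embedded linear syzygies' \cite[Theorem 3.1, Corollary 3.4]{HK}: if $q\in X$ is a \emph{smooth} point, then the syzygies of the projection $X_q$ inject into those of $X$ for $p-1$ steps, and $X_q$ satisfies $\NN_{2,p-1}$.

Choi, Kang and Kwak \cite{CKK} had obtained $\NN_{2,p-1}$ for smooth projectively normal $X$ and $q$ on no trisecant line. Later work includes an $\NN_{d,p}$ version at smooth points and inequalities for the linear strand at all points \cite[Theorems 2.9 and 3.1]{HK15}, and a spectral sequence which relates the syzygies of $X$ to those of its partial elimination ideals \cite{Choe}. These results eliminate one variable. They can be iterated for a center spanned by finitely many smooth points \cite[Remark 3.5]{HK}. The iteration breaks down for a line in $X$, because the first projection may contract the line to a singular point.

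\medskip
\noindent\textbf{Problems} The following were left open in \cite{HK}. Throughout, $X$ satisfies $\NN_{2,p}$.
\begin{enumerate}
\item[(a)] (Singular points, Question 5.3) What happens to the syzygies under projection from a singular point?
\item[(b)] (Lines, Question 5.5) Does the projection from a line in $X$ satisfy $\NN_{2,p-2}$?
\item[(c)] (Linear spaces, Problem (a) and Question 5.5) Let $\Lambda$ have dimension $t<p$ and be spanned by $Z=X\cap\Lambda$. Does $X_\Lambda$ satisfy $\NN_{2,p-t-1}$?
\end{enumerate}

Our main result, Theorem \ref{main}, treats the three problems together. Assume that $Z$ spans $\Lambda$, is regularly embedded in $X$ outside a finite set $\Sigma$, and is reduced or of dimension at most one. Let $S/J$ be the coordinate ring of $X_\Lambda$, and let $\cR_z$ be the Rees algebra of the ideal of $Z$ in $\cO_{X,z}$. Then
\[
\Tor_i^S(S/J,k)_{i+j}\;\simeq\;\bigoplus_{z\in\Sigma}\Tor_i^S(\cR_z,k)_{i+j}
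\]
for $i\le p-t-1$ and $j>\max\{1,\dim Z\}$. The rows $2\le j\le\dim Z$ are given by the hypercohomology of an explicit complex supported on $Z$.

For (a), it follows that $X_q$ satisfies $\NN_{2,r}$, $r<p$, if and only if the tangent cone at $q$ does. The answer to (b) is yes for lines in the smooth locus, and no in general. The answer to (c) is no, even for a plane in a smooth variety with $p$ arbitrarily large. What is true for $Z$ reduced and regularly embedded of dimension $m\ge1$ is $\NN_{m+1,p-t-1}$, and the degree $m+1$ is optimal for every $m$.

\medskip
\noindent\textbf{Organization of the paper} Section \ref{s1} fixes notation. In Section \ref{s2} we filter the Koszul complex of the linear forms defining $\Lambda$ by powers of the ideal which they generate. This reduces the comparison of $X$ and $X_\Lambda$ to one vanishing statement, which we prove there for $\dim Z\le1$. The use of hypercohomology of a resolution restricted to $\Lambda$ comes from \cite{EGHP}. Section \ref{s3} proves the vanishing for reduced $Z$ of any dimension, by means of minimal models. Problems (a) and (b) do not need that section.

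Section \ref{s4} contains the main theorem and its applications, among them a regularity bound and the case of tangential projections. The counterexamples and the examples of sharpness are in Section \ref{s5}.

\section{Definitions and Preliminaries}\label{s1}

Let $R=\Sym(V)$ be the coordinate ring of $\PP^N$, with irrelevant ideal $\fm$. Let $I\subset\fm^2$ be a homogeneous ideal, not necessarily radical or saturated. Put $A=R/I$ and $X=\Proj A$. Let $\Lambda\subset\PP^N$ be a linear space of dimension $t\ge0$ and $W\subset V$ the space of linear forms vanishing on it. We write
\[
c=t+1,\qquad S=\Sym(W),\qquad T=R/WR,
\]
\[
J=I\cap S,\qquad B=S/J\subset A,\qquad \fa=WA .
\]
So $T$ is a polynomial ring in $c$ variables. The \emph{projection} $X_\Lambda$ is $\Proj B$. If $I$ is the ideal of a reduced scheme, then $J$ is the ideal of $\overline{\pi_\Lambda(X\setminus\Lambda)}$. The sheaf $\cI=\widetilde{\fa}\subset\cO_X$ defines the scheme $Z=X\cap\Lambda$, and we put $m=\dim Z$.

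\begin{Def}
A graded module $G$ over a polynomial ring \emph{satisfies} $\NN_{d,p}$ if $\Tor_i(G,k)_{i+j}=0$ for all $i\le p$ and $j\ge d$. We say that $X$ (resp.\ $X_\Lambda$) satisfies $\NN_{d,p}$ if the $R$-module $A$ (resp.\ the $S$-module $B$) does.
\end{Def}

\begin{Def}\label{adm}
Let $\Sigma$ be the set of closed points $z\in Z$ at which $\cI_z$ is not generated by a regular sequence. The center $\Lambda$ is \emph{admissible} if
\begin{itemize}
\item[(i)] the scheme $Z$ spans $\Lambda$, that is, $H^0_\fm(A/\fa)_1=0$;
\item[(ii)] $\Sigma$ is finite;
\item[(iii)] $Z$ is reduced or $m\le1$.
\end{itemize}
\end{Def}

Every point of $X$ is admissible, and so is every $\Lambda$ for which $Z$ is finite and spans $\Lambda$. Other examples are lines in $X$ which meet the smooth locus, and linear spaces contained in the smooth locus. If $\Sigma=\emptyset$, then $\cI/\cI^2$ is locally free on $Z$, and so is
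\[
M=\ker\big(W\otimes\cO_Z\twoheadrightarrow(\cI/\cI^2)(1)\big).
\]

\medskip
\noindent\textbf{Convention}
\begin{itemize}
\item (Weight) Complexes are indexed homologically. An element of homological degree $i$ and internal degree $i+j$ has \emph{weight} $j$.
\item (Hypercohomology) For a complex $C$ of graded $R$-modules, $H^s_\fm(C)$ and $\HH^s(\widetilde C(n))$ are formed with $C_i$ in cohomological degree $-i$. There are an exact sequence
\begin{equation}\label{locglob}
H^s_\fm(C)_n\to H_{-s}(C)_n\to\HH^s(\widetilde C(n))\to H^{s+1}_\fm(C)_n\to H_{-s-1}(C)_n
\end{equation}
and spectral sequences
\begin{equation}\label{ss}
H^a(\cH_b(\widetilde C)(n))\Rightarrow\HH^{a-b}(\widetilde C(n)),\qquad H^a_\fm(H_b(C))\Rightarrow H^{a-b}_\fm(C).
\end{equation}
\item (Restricted resolution) $P$ denotes $F\otimes_RT$, where $F$ is the minimal free resolution of $A$ over $R$.
\end{itemize}

\begin{Lem}\label{weight}
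Let $C$ be a complex of finitely generated graded free $T$-modules with $C_i=0$ for $i<0$. If $H_{c-s}(C\otimes_Tk)$ lies in weights $\le e$, then $H^s_\fm(C)_n=0$ for $n+s>e$.
\end{Lem}

\begin{proof}
We may take $C$ minimal, so that $C_{c-s}$ is generated in degrees $\le c-s+e$. Now $H^s_\fm(C)=H_{c-s}(C\otimes_TH^c_\fm(T))$, and $H^c_\fm(T)$ lies in degrees $\le-c$.
\end{proof}

In particular, if $X$ satisfies $\NN_{d,p}$, then
\begin{equation}\label{Pvan}
H^s_\fm(P)_n=0\qquad\text{for } s\ge c-p\ \text{ and }\ n+s\ge d .
\end{equation}

\section{Filtered Koszul complex and Normal cones}\label{s2}

Put $\fa^l=A$ for $l\le0$. For $n\ge0$ let $K^n$ be the complex with terms
\[
K^n_i=\textstyle\bigwedge^iW\otimes\fa^{\,n-i}(-i)
\]
and the Koszul differential, and let $\cK^n$ be its sheafification. This filtration $K^0\supset K^1\supset\cdots$ is familiar from the theory of multiplicities \cite[Chapter IV]{Serre}.

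\begin{Obs}\label{obs}
\begin{itemize}
\item[(a)] $K^0$ is the Koszul complex of $W$ on $A$. It is quasi-isomorphic to $P$, as both represent $A\otimes^{\mathbf L}_RT$.
\item[(b)] Since $(\fa^l)_l=B_l$, we have $H_i(K^n)_n=\Tor_i^S(B,k)_n$.
\item[(c)] $\cK^n$ is exact outside $Z$, and $\cH_0(\cK^n)=0$ for $n\ge1$.
\end{itemize}
\end{Obs}

For a closed point $z\in Z$ consider the Rees algebra and the \emph{normal cone}
\[
\cR_z=\bigoplus_{l\ge0}\cI_z^l,\qquad G_z=\bigoplus_{l\ge0}\cI_z^l/\cI_z^{l+1}.
\]
A trivialization of $\cO(1)$ at $z$ maps $W$ to $\cI_z$ and makes these graded $S$-algebras. The group $\Tor^S_i(G_z,k)$ is the Koszul homology $H_i$ of a system of generators of $\cI_z/\cI_z^2$. Adding a redundant generator replaces $H_i$ by $H_i\oplus H_{i-1}(-1)$. So property $\NN_{d,r}$ of $G_z$ depends only on the graded ring $G_z$. If $Z$ is a reduced point, it is the usual property $\NN_{d,r}$ of the tangent cone in the Zariski tangent space.

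The next lemma is a truncated form of the known equality between the regularities of a Rees algebra and of the associated graded ring \cite{Oo}.

\begin{Lem}\label{local}
Let $z\in Z$ and $d\ge1$.
\begin{itemize}
\item[(a)] $\cH_i(\cK^n)_z\simeq\Tor_i^S(\cR_z,k)_n$ for $i<n$.
\item[(b)] $\cR_z$ satisfies $\NN_{d,r}$ if and only if $G_z$ does.
\item[(c)] For $i<n$ the sheaf $\cH_i(\cK^n)$ vanishes at closed points outside $\Sigma$. If $\Sigma=\emptyset$, then $\cH_n(\cK^n)(n)\simeq\bigwedge^nM$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) In homological degrees $\le n$, the stalk $\cK^n_z$ is the degree $n$ strand of the Koszul complex of $\cR_z$.

(b) The quotient $\cK^n_z/\cK^{n+1}_z$ is the degree $n$ strand of the Koszul complex of $G_z$. So we have an exact sequence
\[
\cH_i(\cK^{n+1})_z\to\cH_i(\cK^n)_z\to\Tor_i^S(G_z,k)_n\to\cH_{i-1}(\cK^{n+1})_z .
\]
With (a), this gives `only if'. Conversely, if $G_z$ satisfies $\NN_{d,r}$, the first map is onto for $i\le r$ and $n\ge i+d$. Its source is zero for $n\gg0$, because $\Tor_i^S(\cR_z,k)$ is a finite $\cO_{X,z}$-module. Descending induction on $n$ gives `if'.

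(c) If $z\notin\Sigma$, then $G_z$ is a polynomial ring over $\cO_{Z,z}$ and satisfies $\NN_{1,r}$ for all $r$. The first claim follows from (a) and (b). If $\Sigma=\emptyset$, it gives $\cH_n(\cK^n)\simeq\cH_n(\cK^n/\cK^{n+1})$. After twisting by $n$, this is the kernel of $\bigwedge^nW\otimes\cO_Z\to\bigwedge^{n-1}W\otimes(\cI/\cI^2)(1)$, which is $\bigwedge^nM$.
\end{proof}

These local data are tied to the syzygies of $X_\Lambda$ by the condition
\begin{equation}\label{V}
H^s_\fm(A/\fa^n)_n=0\qquad\text{for all } s\ge0 \text{ and } n\ge1 .
\end{equation}
For $s=0$ it says that an element of $A_n$ which vanishes to order $n$ along $Z$ is a polynomial in $W$.

\begin{Thm}[\textbf{Comparison sequence}]\label{seq}
If \eqref{V} holds, then for each $n\geq1$ there is a long exact sequence
\[
\cdots\to H^{-i}_\fm(P)_n\to\Tor_i^S(B,k)_n\to\HH^{-i}(\cK^n(n))\to H^{1-i}_\fm(P)_n\to\cdots .
\]
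\end{Thm}

\begin{proof}
The terms of $K^0/K^n$ are $\bigwedge^iW\otimes(A/\fa^{n-i})(-i)$ for $0\le i<n$. By \eqref{V} they have no local cohomology in degree $n$. Hence $H^s_\fm(K^n)_n\simeq H^s_\fm(K^0)_n\simeq H^s_\fm(P)_n$ for all $s$. Apply \eqref{locglob} to $K^n$ and use Observation \ref{obs} (b).
\end{proof}

\begin{Prop}\label{Vsmall}
Suppose that $X$ satisfies $\NN_{2,c}$, that $\Lambda$ is admissible, and that $m\le1$. Then \eqref{V} holds.
\end{Prop}

\begin{proof}
The case $(n,s)=(1,0)$ is Definition \ref{adm} (i), so let $n+s\ge2$. By induction on $n$, the terms of $K^0/K^n$ with $i\ge1$ have no local cohomology in degree $n$. Thus there is an exact sequence
\[
H^s_\fm(P)_n\to H^s_\fm(A/\fa^n)_n\to H^{s+1}_\fm(K^n)_n .
\]
The left group vanishes by \eqref{Pvan}. By \eqref{locglob} the right group is a quotient of $\HH^s(\cK^n(n))$. So it suffices to show that $H^{s+b}(\cH_b(\cK^n)(n))=0$ for $b\ge1$. As $m\le1$, only the case $s=0$, $b=1$ needs an argument. Then $n\ge2$, and $\cH_1(\cK^n)$ has finite support by Lemma \ref{local} (c).
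\end{proof}

\section{Reduced centers and Minimal models}\label{s3}

If $m\geq2$, the groups in the last proof need not vanish individually, and we use the multiplicative structure of resolutions. \emph{In this section $X$ satisfies $\NN_{2,c}$, and $Z$ is reduced and spans $\Lambda$.} Put $\bar A=A/\fa$. We begin with a variant, for reduced sections of any dimension, of \cite[Theorems 1.1 and 1.3]{EGHP}.

\begin{Prop}\label{restrict}
We have $H^0_\fm(\bar A)=0$, and $H^s_\fm(\bar A)_n=0$ for $n+s\ge2$. The restriction $\Tor_i^R(A,k)\to\Tor_i^T(\bar A,k)$ is onto for every $i$.
\end{Prop}

\begin{proof}
Let $Q$ be the kernel of the map of complexes $P\to H_0(P)=\bar A$. It has homology only in positive degrees, so $\HH^s(\widetilde Q(n))=H^{s+1}_\fm(Q)_n$ for $s\ge0$. We shall use the following form of Mumford's lemma.
\begin{itemize}
\item[($\dagger$)] If $\HH^s(\widetilde Q(1-s))=0$ for all $s\ge s_0$, then $\HH^s(\widetilde Q(n))=0$ for all $s\ge s_0$ and $n+s\ge1$.
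\end{itemize}
Indeed, the Koszul resolution of $\cO_\Lambda$ by sums of $\cO_\Lambda(-i)$, $i\ge1$, shows that $\HH^s(\widetilde Q(n))$ vanishes if all $\HH^{s+i-1}(\widetilde Q(n-i))$ do. So ($\dagger$) follows by induction on $n+s$.

\smallskip
\texttt{Step 1)} \emph{$\HH^s(\widetilde Q(n))=0$ for $s\ge1$ and $n+s\ge1$.} We prove this by induction on $t$, without assuming that $Z$ spans $\Lambda$. It is clear for $t=0$. For a general hyperplane $H\subset\Lambda$ the scheme $Z\cap H$ is reduced, and we have
\[
0\to\widetilde Q(n)\to\widetilde Q(n+1)\to\widetilde Q_H(n+1)\to0,
\]
where $Q_H$ is the complex attached to $H$. By induction, $\HH^s(\widetilde Q(n))\to\HH^s(\widetilde Q(n+1))$ is injective for $s\ge2$ and $n+s\ge1$. Serre vanishing then settles $s\ge2$. For $s=1$ consider
\[
\HH^0(\widetilde P)\to H^0(\cO_Z)\to\HH^1(\widetilde Q)\to\HH^1(\widetilde P)=H^2_\fm(P)_0=0 .
\]
Since $\widetilde P$ is exact outside $Z$, the first map is a direct sum over the connected components of $Z$. Its image contains $1$, hence the idempotent of each component. These span $H^0(\cO_Z)$ because $Z$ is reduced. So $\HH^1(\widetilde Q)=0$, and ($\dagger$) finishes the step.

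\smallskip
\texttt{Step 2)} We have $H^0_\fm(\bar A)_{\le1}=0$ since $Z$ spans $\Lambda$, and $H^1_\fm(P)_1=0$ by \eqref{Pvan}. Hence $\HH^0(\widetilde Q(1))=H^1_\fm(Q)_1=0$. By ($\dagger$) with $s_0=0$,
\begin{equation}\label{onto}
H^s_\fm(P)_n\to H^s_\fm(\bar A)_n\quad\text{is onto for } s\ge0,\ n+s\ge1 .
\end{equation}
Together with \eqref{Pvan}, this proves the first sentence of the proposition.

\smallskip
\texttt{Step 3)} Let $P'$ be the minimal free resolution of $\bar A$ over $T$, and $P\to P'$ a comparison map. By Step 2, $P'_i$ is generated in degree $i+1$ for $i\geq1$, and $P'_i=0$ for $i\ge c$. We show by descending induction that $P_i\to P'_i$ is onto; the case $i=0$ is trivial. For $1\le i<c$ we have
\[
(P'_i\otimes H^c_\fm(T))_{i+1-c}=\Tor_i^T(\bar A,k),
\]
and likewise for $P$. All elements of this space are cycles of $P'\otimes H^c_\fm(T)$ for degree reasons. By \eqref{onto} with $s=c-i$ and $n=i+1-c$, each of them comes from $P_i$ up to a boundary. The boundaries also come from $P$, since $P_{i+1}\to P'_{i+1}$ is onto.
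\end{proof}

Let $R[Y]\to A$ and $T[Y']\to\bar A$ be graded minimal models \cite[\S7.2]{Av}. Thus $R[Y]$ is the free graded-commutative $R$-algebra on a bigraded vector space $Y=\bigoplus_{i\ge1}Y_i$ with each $Y_i$ finite dimensional. Its differential satisfies $\partial Y\subset(V+Y)^2$, and it resolves $A$. We write $k[Y]=R[Y]\otimes_Rk$, so that $H(k[Y])=\Tor^R(A,k)$.

The differential raises weight by one. If $y\in Y$ is nonzero, then $\partial y\ne0$ in $R[Y]$, because boundaries are decomposable. By induction on the homological degree, all variables have weight $\ge1$. Let $Y^1\subset Y$ be the part of weight one. Then $k[Y^1]$ is a differential graded (DG) subalgebra of $k[Y]$ with quadratic differential. It is therefore the cochain algebra $C^*(\fg)$ of a graded Lie algebra
\[
\fg=\bigoplus_{n\ge2}\fg_n,\qquad \fg_n=(Y^1_{n-1})^*,
\]
with the usual sign rule, and weight is the cochain degree (see \cite[\S\S21--23]{FHT} for graded Lie algebras and their cochains). Define $\fg'$ from $Y'$ in the same way. Choose a homogeneous map of DG $R$-algebras $\varphi:R[Y]\to T[Y']$ lifting $A\to\bar A$. It induces a homomorphism $\iota:\fg'\to\fg$. Let $\fn$ be the $\fg'$-module $\mathrm{coker}\,\iota$.

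The next proof adapts the familiar fact that Golod maps have free homotopy Lie algebras (cf.\ \cite[Chapter 10]{Av}). Its last step is a weak form of Lazard elimination.

\begin{Lem}\label{lie}
\begin{itemize}
\item[(a)] $Y_i=Y^1_i$ for $i\le c$, and all of $Y'$ has weight one.
\item[(b)] $\iota$ is injective in degrees $\le c+2$; that is, $Y^1_i\to Y'_i$ is onto for $i\le c+1$.
\item[(c)] $H_w(\fg',\fn)=0$ for $w\ge2$, and $H_1(\fg',\fn)$ vanishes in degrees $\le c+2$.
\end{itemize}
\end{Lem}

\begin{proof}
The weight one part of $k[Y]$ is $Y^1$. So $H^1(\fg)$ is the weight one part of $\Tor^R(A,k)$, and $H^2(\fg)$ injects into the weight two part. By $\NN_{2,c}$, the group $H^2(\fg)$ vanishes in internal degrees $\le c+2$. Initial degrees increase strictly along the minimal resolution of $k$ over the enveloping algebra of $\fg$. Hence $H^{w+1}(\fg)$ vanishes in degrees $\le c+w+1$ for every $w\ge1$.

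(a) Suppose that $0\neq y\in Y_i$ has weight $w\ge2$, with $i\le c$ minimal. In $k[Y]$, the element $\partial y$ is a cocycle of $C^{w+1}(\fg)$ of internal degree $i+w$. So $\partial y=\partial u$ with $u\in C^w(\fg)$. The cycle $y-u$ is indecomposable, hence not a boundary. This contradicts $\Tor_i^R(A,k)_{i+w}=0$. By Proposition \ref{restrict} the same argument applies to $\bar A$ with no bound on $i$, and $H^2(\fg')=0$.

(b) By Hopf's formula, $H_1$ and $H_2$ of a positively graded Lie algebra are its spaces of minimal generators and relations. So $\fg'$ is a free Lie algebra $\mathbb L(E)$. By Proposition \ref{restrict}, $H^1(\fg)\to H^1(\fg')$ is onto, so $E$ injects into $\fg/[\fg,\fg]$. Complete it to a minimal generating space $E\oplus E'$ of $\fg$. Then $\mathbb L(E\oplus E')\to\fg$ is bijective in degrees $\le c+2$, which proves (b).

(c) As $\fg'$ is free, $H_*(\fg',\fn)$ is the homology of the two-term complex $E\otimes\fn\to\fn$. In degrees $\le c+2$ the module $\fn$ agrees with the ideal generated by $E'$ in $\mathbb L(E\oplus E')$. In the tensor algebra, this ideal lies in the span of the words which contain a letter of $E'$.

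Take a nonzero element $\sum e\otimes u_e$, where $e$ runs over a basis of $E$ and the $u_e$ lie in this span. Let $\lambda$ be the greatest length of an initial string of letters of $E$ in a word occurring in some $u_e$. The words of $u_ee$ have initial strings of length $\le\lambda$, while $\sum eu_e$ contains a word with one of length $\lambda+1$. So $\sum[e,u_e]\ne0$.
\end{proof}

\begin{Thm}[\textbf{Vanishing for reduced centers}]\label{Vred}
Suppose that $X$ satisfies $\NN_{2,c}$, that $\Lambda$ is admissible, and that $Z$ is reduced. Then \eqref{V} holds.
\end{Thm}

\begin{proof}
\texttt{Step 1)} \emph{A model for the powers of $\fa$.} Let $Y''\subset Y'$ be a bigraded complement to the image of $Y^1$. It lies in homological degrees $\ge c+2$ by Lemma \ref{lie} (b). Put
\[
D=R[Y]\otimes k[Y''\oplus\partial Y''],\qquad D'=T[Y'],
\]
where $\partial Y''$ is a new copy of $Y''$ in homological degree one less. The second factor of $D$ is acyclic in characteristic zero. So $D$ resolves $A$, and it agrees with $R[Y^1]$ in homological degrees $\le c$. The map $\varphi$ extends to a surjection of DG algebras $D\to D'$. Let $\fc$ be its kernel.

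Forget the differentials and choose an algebra section $D'\to D$. Then $D$ is the free graded-commutative $D'$-algebra on a space $W\oplus U$ which generates $\fc$. Here $U=\bigoplus_{i\ge1}U_i$, each $U_i$ is finite dimensional, and $U_i$ has weight one for $i\le c$. Consequently, as DG modules over $D'$,
\begin{equation}\label{sym}
\fc^l/\fc^{l+1}=\Sym^l_{D'}(\fc/\fc^2),\qquad 0\to D'\otimes W\to\fc/\fc^2\to L\to0,
\end{equation}
where $L$ has underlying module $D'\otimes U$.

\smallskip
\texttt{Step 2)} \emph{Let $\bar L=L\otimes_Tk$. Then $H_i(\bar L)$ has weight one for $i\le c$.} The module $\bar L$ is the conormal module of $D\otimes_Rk\to k[Y']$. The conormal sequence gives
\[
\bar L=\ker\big(k[Y']\otimes_{D\otimes_Rk}\Omega_{D\otimes_Rk}\to\Omega_{k[Y']}\big),
\]
with K\"ahler differentials over $k$. Now $\Omega_{k[Y^1]}=C^*(\fg,\fg^*)$, with the coadjoint action. So $\bar L$ contains the subcomplex
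\[
\ker\big(C^*(\fg',\fg^*)\to C^*(\fg',\fg'^*)\big)=C^*(\fg',\fn^*),
\]
and the two agree in homological degrees $\le c$. Hence the homology of the subcomplex maps onto $H_i(\bar L)$ for $i\le c$. Its part of homological degree $i$ and weight $w+1$ is dual to $H_w(\fg',\fn)_{i+w+1}$. This is zero for $w\ge1$ and $i\le c$ by Lemma \ref{lie} (c).

\smallskip
\texttt{Step 3)} \emph{$H^s_\fm(D/\fc^n)_n=0$ for $s\ge0$.} In the tensor power $\bar L^{\otimes b}$ over $k[Y']$, filter the first factor by the DG submodules $k[Y']\otimes U_{\le u}$. The quotients are $U_u\otimes\bar L^{\otimes(b-1)}$. By Step 2 and induction on $b\geq1$, the group $H_i(\bar L^{\otimes b})$ has weight $b$ for $i\le c$. Since $\Sym^bL$ is a direct summand of $L^{\otimes b}$, Lemma \ref{weight} gives
\[
H^s_\fm(\Sym^bL)_n=0\qquad\text{for } s\ge0,\ n>b .
\]
This holds for $b=0$ as well, by Proposition \ref{restrict}. By \eqref{sym}, $\fc^l/\fc^{l+1}$ has a finite filtration whose quotients are sums of copies of $(\Sym^bL)(b-l)$, $0\le b\le l$. So $H^s_\fm(\fc^l/\fc^{l+1})_n=0$ for $s\ge0$ and $l<n$, and the claim follows.

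\smallskip
\texttt{Step 4)} We have $H_0(D/\fc^n)=A/\fa^n$, because $D_0=R$ and $\fc_0=WR$. We claim that $H_b(D/\fc^n)$ has Krull dimension $\le1$ for $b\ge1$.

In characteristic zero, cotangent complexes are computed by K\"ahler differentials of free DG resolutions \cite{Q}. Since $\fc/\fc^2=\ker(D'\otimes_D\Omega_D\to\Omega_{D'})$, the transitivity triangle shows that $\bar A\otimes_{D'}\fc/\fc^2$ is the cotangent complex of $A\to\bar A$, shifted down by one. Wherever $\fa$ is generated by a regular sequence, this shifted complex is quasi-isomorphic to the free module $\fa/\fa^2$ in degree zero \cite{Q}. At such a prime its tensor powers have no homology in positive degrees, and by \eqref{sym} neither has $\fc^l/\fc^{l+1}$. So $H_b(D/\fc^n)$ is supported on the affine cone over the finite set $\Sigma$, as claimed.

It follows that all differentials leaving $H^s_\fm(H_0)$ in the second spectral sequence \eqref{ss} for $D/\fc^n$ vanish. Thus $H^s_\fm(D/\fc^n)\to H^s_\fm(A/\fa^n)$ is onto for $s\geq0$, and Step 3 gives \eqref{V}.
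\end{proof}

\section{Nonlinear syzygies of projections and Applications}\label{s4}

The principal case of the next theorem is $d=2$ and $p>t$, where the only hypothesis on the syzygies of $X$ is $\NN_{2,p}$.

\begin{Thm}[\textbf{Nonlinear syzygies of inner projections}]\label{main}
Let $\Lambda$ be an admissible center of dimension $t$, and $m=\dim X\cap\Lambda$. Suppose that $X$ satisfies $\NN_{2,t+1}$ and $\NN_{d,p}$ for some $d\ge2$. Let $0\le i\le p-t-1$ and $j\ge d$. Then:
\begin{itemize}
\item[(a)] $\Tor_i^S(B,k)_{i+j}\simeq\HH^{-i}(\cK^{i+j}(i+j))$.
\item[(b)] If $j>m$, then $\Tor_i^S(B,k)_{i+j}\simeq\bigoplus_{z\in\Sigma}\Tor_i^S(\cR_z,k)_{i+j}$.
\item[(c)] If $j=m$ and $\Sigma=\emptyset$, then $\Tor_i^S(B,k)_{i+m}\simeq H^m(Z,\bigwedge^{i+m}M)$.
\end{itemize}
In particular, if $d>m$ and $r\le p-t-1$, then $X_\Lambda$ satisfies $\NN_{d,r}$ if and only if $G_z$ satisfies $\NN_{d,r}$ for every $z\in\Sigma$.
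\end{Thm}

\begin{proof}
Put $n=i+j$. Condition \eqref{V} holds by Proposition \ref{Vsmall} or Theorem \ref{Vred}. In the sequence of Theorem \ref{seq}, both $H^{-i}_\fm(P)_n$ and $H^{1-i}_\fm(P)_n$ vanish by \eqref{Pvan}. This proves (a). Now write $\cH_b=\cH_b(\cK^n)(n)$ and use the spectral sequence $H^a(\cH_b)\Rightarrow\HH^{a-b}(\cK^n(n))$.

\smallskip
\texttt{Case 1)} $j>m$. Let $a>0$ and $a-b\ge-i$. If $b<n$, then $\cH_b$ has finite support by Lemma \ref{local} (c). If $b\ge n$, then $a\ge j>m$. In both cases $H^a(\cH_b)=0$. So $H^0(\cH_i)$ is the only term of total degree $-i$, and no nonzero differential leaves it. Lemma \ref{local} (a) now gives (b).

\smallskip
\texttt{Case 2)} $j=m$ and $\Sigma=\emptyset$. Nonzero terms have $a\le m$ and $b\ge n$. The only one of total degree $-i=m-n$ is the corner term $H^m(\cH_n)$, and $\cH_n=\bigwedge^nM$ by Lemma \ref{local} (c). This gives (c).

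\smallskip
The last assertion follows from (b) and Lemma \ref{local} (b).
\end{proof}

\begin{Coro}[\textbf{Embedded linear syzygies}]\label{embedded}
Let $X$ satisfy $\NN_{2,p}$, let $\Lambda$ be admissible with $m\le1$, and let $1\le r\le p-t-1$. The following are equivalent.
\begin{itemize}
\item[(a)] The natural map $\Tor_i^S(J,k)\to\Tor_i^R(I,k)$ is injective for $i\le r-1$.
\item[(b)] $X_\Lambda$ satisfies $\NN_{2,r}$.
\item[(c)] The normal cone $G_z$ satisfies $\NN_{2,r}$ for every $z\in\Sigma$.
\end{itemize}
\end{Coro}

\begin{proof}
The map in (a) comes from the inclusion of Koszul complexes $\bigwedge^\bullet W\otimes J\subset\bigwedge^\bullet V\otimes I$. In internal degree $i+2$ there are no boundaries, so it is injective there. In higher degrees its target is zero. Hence (a) is equivalent to (b), and Theorem \ref{main} gives the rest.
\end{proof}

When $\Lambda$ is a smooth point, $\Sigma$ is empty and we recover \cite[Theorem 3.1]{HK}. For an arbitrary point, Theorem \ref{main} reads as follows.

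\begin{Coro}[\textbf{Projection from any point}]\label{point}
Let $I$ be generated by quadrics, let $X$ satisfy $\NN_{d,p}$ with $d\geq2$, and let $q\in X$ be any closed point. For $r\le p-1$, the projection $X_q$ satisfies $\NN_{d,r}$ if and only if the tangent cone of $X$ at $q$ does. \qed
\end{Coro}

\begin{Remk}
Let $X$ satisfy $\NN_{2,p}$ with $p\ge2$, and let $q$ be a hypersurface singularity of multiplicity $\mu$. If $\mu=2$, then $X_q$ satisfies $\NN_{2,p-1}$. If $\mu\ge3$, then the largest degree of a minimal generator of $J$ is exactly $\mu$, however large $p$ is.
\end{Remk}

\begin{Coro}[\textbf{Regularly embedded centers}]\label{regular}
Let $X$ satisfy $\NN_{2,p}$, and let $\Lambda$ be admissible with $t<p$ and $\Sigma=\emptyset$. For instance, $\Lambda$ may be any linear space of dimension $t<p$ in the smooth locus of $X$.
\begin{itemize}
\item[(a)] If $m\le1$, then $X_\Lambda$ satisfies $\NN_{2,p-t-1}$. In particular, the projection from a line in the smooth locus satisfies $\NN_{2,p-2}$.
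\item[(b)] If $m\ge1$, then $X_\Lambda$ satisfies $\NN_{m+1,p-t-1}$.
\item[(c)] If $m=2$ and $r\le p-t-1$, then $X_\Lambda$ satisfies $\NN_{2,r}$ if and only if $H^2(Z,\bigwedge^{i+2}M)=0$ for $1\le i\le r$.
\item[(d)] $\reg(J)\le\max\{2,\reg(I),m+1\}$.
\end{itemize}
\end{Coro}

\begin{proof}
For (a), (b) and (c), apply Theorem \ref{main} with $d=2$. For (d), apply it with $d=\max\{2,\reg(I)\}$, for which $X$ satisfies $\NN_{d,p'}$ for every $p'$.
\end{proof}

Finite nonreduced centers occur naturally on smooth varieties.

\begin{Coro}[\textbf{Tangential projections}]\label{tangential}
Let $X$ be a variety of dimension $t$ satisfying $\NN_{2,p}$. Let $q$ be a smooth point lying on no line of $X$, and let $\Lambda$ be the embedded tangent space at $q$. For $1\le r\le p-t-1$, the projection $X_\Lambda$ satisfies $\NN_{2,r}$ if and only if $t\le3$ or $r\le5$.
\end{Coro}

\begin{proof}
The quadrics of $I$ restrict to quadrics on $\Lambda$ which are singular at $q$. So $Z$ is a cone with vertex $q$, and it contains the first infinitesimal neighborhood of $q$ in $\Lambda$. As there are no lines through $q$, it is supported at $q$. Thus $\Lambda$ is admissible. By \eqref{V} with $n=s=1$, the length of $Z$ is at most $t+1$. Hence $\cI_q=\fm_q^2$.

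So $G_q$ is the associated graded ring of $(y_1,\dots,y_t)^2\subset k[y_1,\dots,y_t]$. Let $H_i$ be the Koszul homology of all quadratic monomials on $k[y]$. For this ideal the $n$-th filtration step of the Koszul complex is its part of $y$-degree $\ge2n$. By Lemma \ref{local}, $G_q$ satisfies $\NN_{2,r}$ if and only if $(H_i)_{\ge2i+4}=0$ for $i\le r$.

By J\'ozefiak and Weyman \cite{JW} (see also \cite{RR}), $(H_i)_{2i+\rho}$ is the sum of the Schur modules $\mathbb S_\lambda(k^t)$ over the self-conjugate partitions $\lambda$ of $2i+\rho$ with $\rho$ boxes on the diagonal. For $t\le3$ these modules vanish whenever $\rho\ge4$. For $t\ge4$, the least $i$ which occurs with $\rho\ge4$ is $i=6$, given by $\lambda=(4,4,4,4)$. Now apply Corollary \ref{embedded}.
\end{proof}

\section{Examples and Open questions}\label{s5}

Our counterexamples need varieties which contain a fixed center and satisfy $\NN_{2,p}$ for arbitrarily large $p$. They come from a relative form of the asymptotic $\NN_p$ theorem of Green \cite{Gr} and Inamdar \cite{In}, proved by the usual kernel bundle method.

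\begin{Lem}\label{asym}
Let $X\subset\PP^a\times\PP^b$ be a variety. Suppose that for all $s>u\ge0$ we have $H^s(\cO_X(-u,e))=0$ for $e\gg0$. Fix $p\ge1$. Then for $e\gg0$ the section ring $A$ of $\cL=\cO_X(1,e)$ is generated by $V=H^0(\cL)$ and satisfies $\NN_{2,p}$.
\end{Lem}

\begin{proof}
Let $V'=H^0(\PP^a\times\PP^b,\cO(1,e))$. Let $M'$ and $M_e$ be the kernels of the evaluation maps of $\cO(1,e)$ and $\cO_{\PP^b}(e)$. Then $M'$ is an extension of $\Omega^1(1)\boxtimes\cO(e)$ by $\cO\boxtimes M_e^{\oplus(a+1)}$. So $\bigwedge^{i+1}M'\otimes\cO(j,je)$ is filtered by the bundles
\[
\Omega^l(l+j)\boxtimes\big(\textstyle\bigwedge^{i+1-l}M_e^{\oplus(a+1)}\big)\big((l+j)e\big).
\]
Let $i\le p$ and $j\ge1$. The first factor is $0$-regular. The second is $(p+1-e)$-regular, because $M_e$ is $1$-regular. Hence the product is resolved by sums of the bundles $\cO(-u,e-p-1-v)$, placed in homological degree $u+v$, with $0\le u\le a$ and $0\le v\le b$. This resolution stays exact on $X$.

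By hypothesis all $H^{1+u+v}(\cO_X(-u,e-p-1-v))$ vanish for $e\gg0$. Then $H^1(X,\bigwedge^{i+1}M'\otimes\cL^j)=0$, and so $A$ satisfies $\NN_{2,p}$ over $\Sym(V')$. Discarding the kernel of $V'\to V$ preserves this property. So does adjoining further variables, by the mapping cone sequence of Koszul complexes.
\end{proof}

The hypothesis holds if $X=\PP(\mathcal E)$, where $\mathcal E$ is a sum of line bundles of nonnegative degree on $\PP^a$ and $X\to\PP^b$ is given by the tautological bundle. It also holds for every $X$ if $a\le1$. In that case the second projection $f$ has fibers of dimension $\le1$, and $R^1f_*\cO_X$ is a quotient of $R^1f_*\cO_{\PP^a\times\PP^b}=0$.

In Examples \ref{ex1}--\ref{ex4}, $X$ is embedded by $\cL$ with $e\gg0$, and $t$ does not depend on $e$. \emph{Thus $p$ may be taken as large as we please.}

\begin{Ex}[\textbf{The degree $m+1$ is optimal}]\label{ex1}
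Let $m\ge2$, $X=\PP^m\times\PP^{m+1}$ and $\Lambda=Z=\PP^m\times\{y\}$. Then $\cI/\cI^2$ is trivial of rank $m+1$, and $M$ is the direct sum of $\Omega^1(1)^{\oplus(m+1)}$ and a trivial bundle. So $\cO(-m-1)$ is a summand of $\bigwedge^{m^2+m}M$. Theorem \ref{main} (c) gives
\[
\Tor^S_{m^2}(B,k)_{m^2+m}\ne0 .
\]
Thus $X_\Lambda$ fails $\NN_{m,m^2}$. For $m=2$ we get a plane in a smooth fivefold whose projection fails $\NN_{2,4}$. This answers Problem (c) negatively.
\end{Ex}

\begin{Ex}[\textbf{A finite center on a smooth surface}]\label{ex2}
Let $X=v_e(\PP^2)$, and let $\Lambda=\PP^6$ be the span of the finite scheme defined in affine coordinates by $(x^3,x^2y,y^3)$. This scheme equals $Z$. The quotient $G_z/\fm_zG_z=k[x^3,x^2y,y^3]$ is defined by a cubic, so $G_z$ fails $\NN_{2,1}$. By Corollary \ref{embedded}, $J$ is not generated by quadrics.
\end{Ex}

In the next two examples $A$ has a second grading, called \emph{order}, such that $W=\bigoplus_{l\ge1}W_l$. The part of the Koszul complex of $B$ in which order equals degree is the Koszul complex of the subalgebra $k[W_1]$, and it is a direct summand. So if $\Proj k[W_1]$ meets a line in a finite scheme of length $\delta\geq 2$, then $J$ has a minimal generator of degree at least $\delta$.

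\begin{Ex}[\textbf{$\Sigma$ must be finite}]\label{ex3}
Let $\delta\ge3$ be odd. Let $X\subset\PP^1\times\PP^2$ be the surface $x_0^\delta y_1^2=x_1^\delta y_2^2$, and let $\Lambda=Z$ be its double line $y_1=y_2=0$. Each $G_z$ is the quotient of $\cO_{Z,z}[y_1,y_2]$ by one nonzero quadric, so it satisfies $\NN_{2,r}$ for all $r$.

Let order be the degree in $y_1,y_2$. The space of sections of $\cL$, modulo those restricted from $\PP^1\times\PP^2$, lies in orders $\ge2$, since the equation has order $2$. So $W_1$ is spanned by the four elements $x_iy_jy_0^{e-1}$ with $j\neq0$. Then $\Proj k[W_1]$ is a curve of bidegree $(\delta,2)$ on a smooth quadric in $\PP^3$, and it has $\delta$-secant lines. Hence $J$ needs a generator of degree $\ge\delta$. In particular, Problem (b) has a negative answer for lines in the singular locus.
\end{Ex}

\begin{Ex}[\textbf{$Z$ must be reduced if $m\ge2$}]\label{ex4}
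Let $\delta\ge4$ and $X=\PP(\cO\oplus\cO(\delta)^{\oplus3})$ over $\PP^2$. Take coordinates $x_0,x_1,x_2$ on the base and $u,y_0,y_1,y_2$ on the fibers, so that
\[
V=\bigoplus_{l=0}^e u^{e-l}\,k[y]_l\,k[x]_{1+l\delta}.
\]
Let order be the degree $l$ in $y$. Put $g_{ij}=x_i^\delta y_j-x_j^\delta y_i$, and let $Z$ be defined by $(y_0,y_1,y_2)^2$ and the $g_{ij}$. Where $x_0\ne0$ its ideal is $(y_0^2,g_{01},g_{02})$. By symmetry, $Z$ is a regularly embedded double structure on a plane.

Let $\Lambda$ be the span of $Z$. Then $W_0=0$, the space $W_1$ is spanned by the $u^{e-1}x_hg_{ij}$, and $W_l=V_l$ for $l\ge2$. These sections generate the ideal of $Z$, so $X\cap\Lambda=Z$. Now $\Proj k[W_1]$ is the divisor
\[
x_0^\delta g_{12}+x_1^\delta g_{20}+x_2^\delta g_{01}=0
\]
in the Segre variety $\PP^2\times\PP^2\subset\PP^8$, and it has $\delta$-secant lines. So $J$ needs a generator of degree $\ge\delta$, although $X$ is smooth, $m=2$ and $\Sigma=\emptyset$.
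\end{Ex}

\begin{Ex}[\textbf{The range $i\le p-t-1$ is optimal}]\label{ex5}
Fix $0\le t<p$. Let $\dim V=p+t+2$, and let $\phi$ be a nondegenerate symmetric bilinear form on $V$. Let $W$ be the orthogonal of an isotropic subspace of dimension $t+1$. Then $\dim W=p+1$, and $\phi|_W$ has rank $p-t$. Define $I$ by
\[
0\to I\to W\fm\xrightarrow{\ \phi\ }k(-2)\to0 .
\]
The ideal $W\fm$ has a linear resolution, and $\Tor^R_i(W\fm,k)$ is the image of $\bigwedge^{i+1}V\otimes W$ under the Koszul differential. So the nonlinear part of $\Tor_i^R(A,k)$ is the cokernel of the contraction map $\bigwedge^{i+1}V\otimes W\to\bigwedge^iV$ given by $\phi$. This cokernel vanishes for $i\le p$, and $A$ satisfies $\NN_{2,p}$. The same computation for $J\subset S_+^2$ and $\phi|_W$ gives
\[
\Tor^S_{p-t}(B,k)_{p-t+2}\ne0 .
\]
On the other hand $X=\Lambda$ as schemes. So $\cK^n(n)$ has zero differential and terms $\bigwedge^bW\otimes\cO_\Lambda(n-b)$ for $b\ge n$. For $n=p-t+2$ the nonzero terms have $0\le b-n<t$, so the right side of Theorem \ref{main} (a) is zero for $i=p-t$ and $j=2$.

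To obtain a saturated ideal, add one new variable to both $V$ and $W$. The Betti numbers do not change, and $\Lambda$ lies in the smooth locus of the new scheme. For $t=1$ this shows that $\NN_{2,p-2}$ in Corollary \ref{regular} (a) cannot be improved for schemes.
\end{Ex}

For $m\ge3$ and $\Sigma=\emptyset$, Theorem \ref{main} describes the rows $2\le j<m$ only as hypercohomology groups. We do not know whether the conormal bundle alone decides their vanishing.

\begin{Qu}
In the situation of Corollary \ref{regular}, let $m\ge3$ and $r\le p-t-1$. Is $\NN_{2,r}$ for $X_\Lambda$ equivalent to the vanishing of $H^j(Z,\bigwedge^{i+j}M)$ for all $0\le i\le r$ and $j\ge2$?
\end{Qu}

\end{document}
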